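# Robin eigenvalues on polygons: a short proof without quasimodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khalile proved that, for a large Robin parameter $\gamma$, the lowest eigenvalues of a curvilinear polygon equal those of its tangent sectors up to $O(\gamma^{4/3})$. For straight sides the error is exponentially small. We derive both statements from one localization inequality, applied once to the polygon and once to the sectors. The proof uses no eigenfunctions, and hence no decay estimates or quasimodes. The method gives the optimal remainder $O(\gamma)$ and the optimal exponential rate. We also give a short proof of Khalile's two Weyl laws.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^2$ be a curvilinear polygon: a bounded open set whose Lipschitz boundary consists of finitely many $C^2$ arcs (the *sides*), meeting only at their endpoints (the *vertices*). The interior angle at a vertex $v$ is $2\alpha_v\in(0,2\pi)$. Let $\kappa$ be the curvature of the sides, positive for a disc.

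Let $\mathcal V$ be the set of *convex* vertices, those with $\alpha_v<\pi/2$. Let $U_v$ be the infinite sector tangent to $\Omega$ at $v$, and let $S$ be the disjoint union of the $U_v$, $v\in\mathcal V$. For $D=\Omega$ or $D=S$, and real $u\in H^1(D)$, put
$$
q_D(u)=\int_D|\nabla u|^2-\gamma\int_{\partial D}u^2,\qquad
\Lambda_n(D)=\inf_{\substack{G\subset H^1(D)\\ \dim G=n}}\ \max_{0\ne u\in G}\frac{q_D(u)}{\|u\|^2},
$$
where $\|\cdot\|$ is the $L^2$ norm. By the min–max principle, $E_n(\gamma):=\Lambda_n(\Omega)$ is the $n$th eigenvalue of $-\Delta$ in $\Omega$ with the boundary condition $\partial_\nu u=\gamma u$.

For $\gamma=1$, the operator on a sector has essential spectrum $[-1,\infty)$ and finitely many eigenvalues below $-1$ [KP]. These eigenvalues are known explicitly; see [P] and the references there. Let $\mathcal E_1\le\dots\le\mathcal E_N<-1$ be those of $S$. By scaling,
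$$
\Lambda_n(S)=\mathcal E_n\gamma^2\qquad(n\le N).
$$
The proof of Theorem 1 uses no other spectral information about sectors.

### Previous results

Levitin and Parnovski [LP] found the leading term of $E_1(\gamma)$, and Bruneau and Popoff [BP] estimated the remainder. Helffer and Pankrashkin [HP] computed the tunneling between two equal corners. The main theorem of Khalile [K, Theorem 1.2] states that, for $C^4$ sides and $n\le N$,
$$
E_n(\gamma)=\mathcal E_n\gamma^2+O(\gamma^{4/3}),
$$
and that the remainder is $O(e^{-c\gamma})$ if the sides are straight.

Her proof follows the scheme of Bonnaillie-Noël and Dauge [BD]. It uses Agmon decay of the sector eigenfunctions, two families of quasimodes and their Gram matrices, a separate localization argument for the lower bound, and a spectral approximation lemma. Later work on higher eigenvalues [KOP] and on $\delta$-interactions [BKP] uses bracketing with truncated sectors, together with decay estimates. The remainder $O(\gamma^{4/3})$, also obtained in [BKP] for $\delta$-interactions, is the best we know of for this theorem.

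### What is new

**Theorem 1.** *Let $1\le n\le N$ and $\gamma\to\infty$.*

**(a)** *We have $E_n(\gamma)=\mathcal E_n\gamma^2+O(\gamma)$.*

**(b)** *Suppose that the open discs $B(v,R)$, $v\in\mathcal V$, are disjoint and that $\Omega\cap B(v,R)=U_v\cap B(v,R)$. For a straight polygon this holds for small $R$. Then*
$$
E_n(\gamma)=\mathcal E_n\gamma^2+O(e^{-2aR\gamma})\qquad\text{for every }0<a<\sqrt{-1-\mathcal E_n}.
$$

Both remainders are optimal in general. The proof in [K] works in discs as in (b), of radius $R=2\rho$ in its notation, and gives $O(e^{-aR\gamma/2})$ for $a<\sqrt{-1-\mathcal E_N}$.

Our main contribution is the proof. Split a function $u$ into an inner part $u\cos\theta$ and an outer part $u\sin\theta$. The cost is $\int u^2|\nabla\theta|^2$. We choose $\theta$ so that
$$
|\nabla\theta|^2\le k^2\sin^2\theta+\text{an exponentially small constant}.
$$
The outer part has enough spare energy to absorb the first term. The argument treats $\Omega$ and $S$ alike, so it gives both the upper and the lower bound.

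**Section 2 alone proves Khalile's theorem in full**, with $\gamma\log\gamma$ in place of $\gamma^{4/3}$. Beyond calculus, it uses only min–max and the trace inequality. Section 3 removes the logarithm, and Section 4 treats the higher eigenvalues and the eigenfunctions.

Section 5 proves the other principal result of [K]. Let $\mathcal N(\tau)=\#\{n:E_n(\gamma)<\tau\}$.

**Theorem 2.** *Suppose that the sides are $C^4$. For fixed $E\in(-1,0)$ and $\lambda\in\mathbb R$,*
$$
\mathcal N(E\gamma^2)=\frac{\gamma\,|\partial\Omega|\sqrt{1+E}}{\pi}+O(\log\gamma),
$$
$$
\mathcal N(-\gamma^2+\lambda\gamma)=\frac{\sqrt\gamma}{\pi}\int_{\partial\Omega}\sqrt{(\kappa+\lambda)_+}\,ds+O(\gamma^{1/4}).
$$

In [K] the first remainder is $O(\gamma^\vartheta)$ for every $\vartheta>0$, and the second is as above. For smooth domains these laws are due to Helffer, Kachmar and Raymond [HKR].

**Credit for the tools.** The splitting is the IMS formula [CFKS, §3.1]. Using it to compare an operator with a Dirichlet truncation, with a polynomial error, is standard; see for example [PV, §2.3]. Shaping a partition of unity to reduce the localization error is an idea from many-body theory; see for example [LSST]. Our exponential profile plays the role of an Agmon weight [A]. Section 5 uses bracketing in boundary coordinates, as [K] does.

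## 2. Proof of Khalile's theorem

Throughout, $(D,D')$ is either $(\Omega,S)$ or $(S,\Omega)$. We write $q=q_D$ and assume $\gamma\ge1$. Constants do not depend on $\gamma$.

On $\Omega$, let $d$ be the distance to $\mathcal V$, with $d=1$ if $\mathcal V$ is empty. On each sector of $S$, let $d$ be the distance to its apex. Thus $|\nabla d|\le1$. Define $\Lambda_n(D;R)$ like $\Lambda_n(D)$, but using only functions that vanish on $\{d\ge R\}$.

### 2.1. Away from the convex vertices

We need one geometric fact.

> **(G)** There is $\varepsilon>0$ such that the normal segments $\{P-t\nu(P):0<t<\varepsilon d(P)\}$, with $P\in\partial D$ not a vertex, lie in $D$ and are pairwise disjoint.

This is clear for a sector. Near a point of $\partial\Omega$, take coordinates with the $y$-axis along the inner normal or the inner bisector. Then $\Omega$ is locally $\{y>h(x)\}$, where $h$ is piecewise $C^2$ and $h'$ jumps upward only at a convex vertex.

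By compactness, there are $c,C>0$ such that in each disc $B(P,c\,d(P))$ the domain is such an epigraph, with $h''\le C$ in the sense of distributions. The graph then lies below a parabola tangent to it at $P$. So, for small $\varepsilon$, the inner tangent disc at $P$ of radius $\varepsilon d(P)$ lies in $\Omega$. Each point of the segment therefore has $P$ as its unique nearest boundary point. This proves (G).

Let $s$ be arc length on $\partial D$. In the coordinates $(s,t)$ the area element is $j\,ds\,dt$, where $j=1-t\kappa(s)$. Decrease $\varepsilon$ so that $\frac12\le j\le\frac32$ on all the segments.

**Lemma 1.** *There is $C_0$ such that, for all $r>0$ and all $z\in H^1(D)$ vanishing on $\{d<r\}$,*
$$
q(z)\ge-M(r)\|z\|^2,\qquad M(r):=\gamma^2+C_0(\gamma+r^{-2}).
$$

*Proof.* Put $\ell=\varepsilon r$ and $\phi(t)=1-t^2/\ell^2$. On $[0,\ell]$ we have $\phi^2\le\phi$, so
$$
\gamma^2\phi^2-\gamma\phi'\le\gamma^2+\frac{2\gamma t-\gamma^2t^2}{\ell^2}\le\gamma^2+\ell^{-2}.
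$$
For almost every boundary point $P$ with $d(P)\ge r$, the function $f(t)=z(P-t\nu(P))$ belongs to $H^1(0,\ell)$. Since $-2\gamma\phi ff'\le f'^2+\gamma^2\phi^2f^2$,
$$
\gamma f(0)^2=-\gamma\int_0^\ell(\phi jf^2)'\,dt
\le\int_0^\ell\Big(f'^2+\big(\gamma^2+\ell^{-2}+2\gamma|\kappa|\big)f^2\Big)j\,dt .
$$
Integrate over these $P$ and use (G). On the rest of the boundary, $z$ vanishes. ∎

### 2.2. The localization inequality

For a real Lipschitz function $\theta$ and $u\in H^1(D)$, put $w=u\cos\theta$ and $z=u\sin\theta$. Then
$$
w^2+z^2=u^2,\qquad|\nabla w|^2+|\nabla z|^2=|\nabla u|^2+u^2|\nabla\theta|^2. \tag{1}
$$

**Lemma 2.** *For all $n\ge1$, $k>0$ and $0<r<R$,*
$$
\min\{\Lambda_n(D;R),\,-M(r)-k^2\}\ \le\ \Lambda_n(D)+\frac{4k^2}{\sinh^2\big(k(R-r)\big)}.
$$

*Proof.* Put $\sigma=1/\sinh(k(R-r))$ and
$$
g=\min\big\{1,\ \sigma\sinh\big(k(d-r)_+\big)\big\},\qquad\theta=2\arctan g .
$$
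Then $z=0$ on $\{d\le r\}$ and $w=0$ on $\{d\ge R\}$. We have $|\nabla g|^2\le k^2(g^2+\sigma^2)$ and $\sin\theta=2g/(1+g^2)$. Hence
$$
|\nabla\theta|^2=\frac{4|\nabla g|^2}{(1+g^2)^2}\le k^2\sin^2\theta+4k^2\sigma^2 .
$$
By (1) and Lemma 1,
$$
q(u)+4k^2\sigma^2\|u\|^2\ \ge\ q(w)-\big(M(r)+k^2\big)\|z\|^2. \tag{2}
$$

Every $n$-dimensional subspace $G\subset H^1(D)$ contains some $u\ne0$ with $q(w)\ge\Lambda_n(D;R)\|w\|^2$. Indeed, if $u\mapsto w$ is injective on $G$, this follows from the definition of $\Lambda_n(D;R)$. Otherwise take $u\neq0$ with $w=0$.

For this $u$, the right side of (2) is at least the minimum in the lemma times $\|w\|^2+\|z\|^2=\|u\|^2$. Since $G$ was arbitrary, the lemma follows. ∎

### 2.3. Straightening a corner

This step is needed only for curved sides. Put
$$
p(u)=\int_D|\nabla u|^2+\gamma\int_{\partial D}u^2 .
$$
We use the trace inequality $\int_{\partial D}u^2\le C\|u\|\,\|u\|_{H^1}$. For $\Omega$ see [Gr, Theorem 1.5.1.10]. For a sector, integrate the derivative of $u^2$ along lines parallel to the bisector. It gives $\gamma\int_{\partial D}u^2\le\frac12\|\nabla u\|^2+C\gamma^2\|u\|^2$, that is,
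$$
p(u)\le3q(u)+C_1\gamma^2\|u\|^2. \tag{3}
$$

Use the coordinates of §2.1 centred at $v\in\mathcal V$. Locally $\Omega=\{y>h(x)\}$ and $U_v=\{y>h_0(x)\}$, where $h_0(x)=|x|\cot\alpha_v$ and $|h'-h_0'|\le C|x|$. One of the two shears
$$
(x,y)\mapsto\big(x,\ y\pm(h-h_0)(x)\big)
$$
maps $D$ onto $D'$ near $v$. It is bi-Lipschitz and preserves area. Its differential is $I+O(|x|)$, and it multiplies boundary length by $1+O(|x|)$. Also $|x|\le d$ near $v$.

Let $R_0>0$ be small and fixed, and let $w\in H^1(D)$ vanish on $\{d\ge R\}$, where $R\le R_0$. Transport $w$ by these shears and extend it by zero. This gives $\widetilde w\in H^1(D')$, depending linearly on $w$, with
$$
\|\widetilde w\|=\|w\|,\qquad
q_{D'}(\widetilde w)\le q(w)+C_2\Big(\int_D d\,|\nabla w|^2+\gamma\int_{\partial D}d\,w^2\Big). \tag{4}
$$
The bracket is at most $R\,p(w)$. So (3) gives
$$
q_{D'}(\widetilde w)\le(1+3C_2R)\,q(w)+C_1C_2R\gamma^2\|w\|^2,
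$$
and therefore
$$
\Lambda_n(D')\le\Lambda_n(D;R)+C_1C_2R\gamma^2\qquad\text{whenever }\Lambda_n(D;R)\le0. \tag{5}
$$

### 2.4. Conclusion

Fix $n\le N$ and $0<a<\sqrt{-1-\mathcal E_n}$. Choose $\mu$ with $\mathcal E_n<\mu<-1-a^2$, and then $b>0$ with $1+a^2+C_0b^{-2}<-\mu$. Put $k=a\gamma$ and $r=b/\gamma$. For large $\gamma$,
$$
-M(r)-k^2\ge\mu\gamma^2. \tag{6}
$$
So Lemma 2 gives, uniformly in $R\ge2r$,
$$
\min\{\Lambda_n(D;R),\mu\gamma^2\}\le\Lambda_n(D)+C\gamma^2e^{-2aR\gamma}.
$$
We deduce that
$$
\min\{\Lambda_n(D'),\mu\gamma^2\}\le\Lambda_n(D)+\eta, \tag{7}
$$
with $\eta$ as follows.

* **In the setting of Theorem 1(b)**, keep $R$ fixed. We may decrease it slightly, since the condition on $a$ is open. The truncated problems on $D$ and $D'$ then coincide, so $\Lambda_n(D')\le\Lambda_n(D';R)=\Lambda_n(D;R)$. Thus $\eta=C\gamma^2e^{-2aR\gamma}$.
* **In general**, take $R=(a\gamma)^{-1}\log\gamma$. If $\Lambda_n(D;R)\ge\mu\gamma^2$, then (7) is immediate. Otherwise use (5). Thus $\eta=C\gamma\log\gamma$.

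In both cases $\eta=o(\gamma^2)$. Now use (7) twice.

For $D=S$, its right side is $\mathcal E_n\gamma^2+\eta$, which is less than $\mu\gamma^2$ for large $\gamma$. Hence $E_n(\gamma)\le\mathcal E_n\gamma^2+\eta$.

For $D=\Omega$, its left side is $\mathcal E_n\gamma^2$. Hence $\mathcal E_n\gamma^2\le E_n(\gamma)+\eta$.

Therefore
$$
|E_n(\gamma)-\mathcal E_n\gamma^2|\le\eta. \tag{8}
$$
In the first case, the factor $\gamma^2$ in $\eta$ is absorbed by starting from a slightly larger $a$. This proves Theorem 1(b) and both parts of Khalile's theorem. ∎

## 3. The optimal remainder

*Proof of Theorem 1(a).* Keep $a,\mu,b$ and $r=b/\gamma$ from §2.4. It suffices to prove (7) with $\eta=C\gamma$. We now let the outer part absorb the error in (4). Use (1) with
$$
\theta=\min\{\pi/2,\ \sqrt\gamma\,(d-r)_+\},\qquad\text{so that }|\nabla\theta|^2\le\gamma .
$$
For large $\gamma$, (4) applies to $w$. Fix $\delta>0$ with $6C_2\delta\le1$ and $2C_1C_2\delta\le a^2$.

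Where $\theta=\pi/2$, both $w$ and $\nabla w$ vanish almost everywhere. Where $\theta<\pi/2$,
$$
d\le r+\frac{\theta}{\sqrt\gamma}\le\frac b\gamma+\frac{2\sin\theta}{\sqrt\gamma}\le\frac{b+\delta^{-1}}{\gamma}+\delta\sin^2\theta .
$$
We have $w\sin\theta=z\cos\theta$ and $\sin\theta\,\nabla w=\cos\theta\,\nabla z-u\nabla\theta$. So the bracket in (4) is at most
$$
\frac{b+\delta^{-1}}{\gamma}\,p(w)+2\delta\,p(z)+2\delta\gamma\|u\|^2 .
$$

Suppose that $q(u)\le0$. By (1) and (3), $p(w)\le p(u)+\gamma\|u\|^2\le C\gamma^2\|u\|^2$. Hence (1) and (4) give
$$
q(u)+C\gamma\|u\|^2\ge q_{D'}(\widetilde w)+q(z)-2C_2\delta\,p(z).
$$
By (3), Lemma 1 and (6),
$$
q(z)-2C_2\delta\,p(z)\ge(1-6C_2\delta)\,q(z)-a^2\gamma^2\|z\|^2\ge\mu\gamma^2\|z\|^2 .
$$

As in Lemma 2, every $n$-dimensional subspace contains some $u\ne0$ with $q_{D'}(\widetilde w)\ge\Lambda_n(D')\|w\|^2$. This $u$ satisfies
$$
q(u)+C\gamma\|u\|^2\ge\min\{\Lambda_n(D'),\mu\gamma^2\}\,\|u\|^2 .
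$$
If $q(u)\le0$, this follows from the two preceding displays. If $q(u)>0$, it holds because $\mu<0$. This proves (7), and hence (8), with $\eta=C\gamma$. ∎

**Optimality.** In both examples the corners are right angles, so $\mathcal E_1=-2$ by separation of variables.

For (a), let $h(x)=|x|+x^2$. Take $\Omega$ smooth except at the origin, with $\Omega\cap\{y<1\}=\{h(x)<y<1\}$. Test with $u=e^{-\beta y}$, where $\beta=\sqrt2\,\gamma$. Since $\sqrt{1+h'^2}\ge\sqrt2\,(1+|x|)$,
$$
E_1(\gamma)\le\beta^2-2\beta^2\,\frac{\int_{\mathbb R}(1+|x|)e^{-2\beta h}\,dx}{\int_{\mathbb R}e^{-2\beta h}\,dx}+o(1)
=-2\gamma^2-\sqrt2\,\gamma+o(\gamma).
$$

For (b), take a square of side $2R$. Then $E_1(\gamma)=-2\omega^2$, where $\omega\tanh(\omega R)=\gamma$. Thus $E_1(\gamma)+2\gamma^2\sim-8\gamma^2e^{-2R\gamma}$, and (b) fails for $a=\sqrt{-1-\mathcal E_1}=1$.

## 4. Higher eigenvalues and eigenfunctions

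**Higher eigenvalues.** *For fixed $n>N$, we have $E_n(\gamma)\ge-\gamma^2-C\gamma^{4/3}$.*

If $\mathcal V$ is empty, this follows from Lemma 1. Otherwise $\Lambda_n(S)=-\gamma^2$, and we apply Lemma 2 and (5) with $D=\Omega$, $r=\gamma^{-2/3}$, $R=2r$ and $k=1/r$.

For $C^4$ sides, Theorem 2 with a large $\lambda$ gives $E_n(\gamma)\le-\gamma^2+C\gamma$. Thus $E_n(\gamma)=-\gamma^2+O(\gamma^{4/3})$, as in [K].

**Eigenfunctions.** *In the setting of Theorem 1(b), suppose that $n=N$ or $\mathcal E_n<\mathcal E_{n+1}$. Let $\psi_1,\dots,\psi_n$ be the first $n$ orthonormal eigenfunctions of $q_S$. Let $\mathcal U$ be the span of the first $n$ eigenfunctions of $q_\Omega$. Split $\psi_i$ into $w_i$ and $z_i$ as in Lemma 2, with the parameters of §2.4, and regard $w_i$ also as a function on $\Omega$. Then*
$$
\|\psi_i-w_i\|+\operatorname{dist}(w_i,\mathcal U)=O(e^{-aR\gamma}).
$$

*Proof.* The pairs $\xi_i=(w_i,z_i)$ are orthonormal in $L^2(\Omega)\oplus L^2(S)$. On this space consider the form
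$$
\mathfrak b(w,z)=q_\Omega(w)+\mu\gamma^2\|z\|^2 .
$$
By (2), (6) and (8), $\mathfrak b(\xi_i)\le E_i(\gamma)+2\eta$, where $\eta=C\gamma^2e^{-2aR\gamma}$.

Let $\Pi$ be the orthogonal projection onto $\mathcal U\oplus\{0\}$. By (8) and the lower bound above, $\mathfrak b\ge E_n(\gamma)+c\gamma^2$ on the orthogonal complement, for some $c>0$. So the form $\mathfrak b(\xi)-c\gamma^2\|(1-\Pi)\xi\|^2$ still has lowest eigenvalues $E_1(\gamma),\dots,E_n(\gamma)$. By Ky Fan's principle, its values on $n$ orthonormal vectors sum to at least $\sum_{i\le n}E_i(\gamma)$. Hence
$$
c\gamma^2\sum_{i\le n}\big(\operatorname{dist}(w_i,\mathcal U)^2+\|z_i\|^2\big)\le2n\eta .
$$
Finally $|\psi_i-w_i|\le|z_i|$, because $1-\cos\theta\le\sin\theta$ on $[0,\pi/2]$. ∎

## 5. Proof of Theorem 2

From the preceding sections we use only (G). Let $\tau$ be either of the two thresholds, so that $\tau\le-c\gamma^2$ for large $\gamma$. Put
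$$
\ell=\frac{\log\gamma}{\gamma},\qquad W(s)=\sqrt{\big(\tau+\gamma^2+\gamma\kappa(s)\big)_+}=O(\gamma).
$$

**Step 1: bracketing.** On a side of length $L$ we have $d\ge c\min(s,L-s)$. After decreasing $\varepsilon$, (G) shows that the regions $\{0<t<\varepsilon\min(s,L-s)\}$ over the sides are disjoint coordinate patches in $\Omega$.

Divide $[\ell/\varepsilon,L-\ell/\varepsilon]$ into $m$ equal intervals $I$. Over each, place the rectangle $I\times(0,\ell)$.

Divide the two end pieces into $O(\log\gamma)$ intervals $J$ of length at most $c_0/\gamma$. Over each, place the triangle $\{s\in J,\ 0<t<\varepsilon\operatorname{dist}(s,\partial J)\}$. These triangles are all similar. By scaling the trace and Poincaré inequalities,
$$
\int_Ju^2\le C|J|\int_{\text{triangle}}|\nabla u|^2\qquad\text{if }\int_Ju=0 .
$$
So, for a small fixed $c_0$, each triangle contributes at most one negative eigenvalue.

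The bases of the cells cover $\partial\Omega$, so the rest of $\Omega$ makes a nonnegative contribution to $q_\Omega$. Dirichlet–Neumann bracketing gives
$$
\sum_I\mathcal N^{\rm D}_I\le\mathcal N(\tau)\le\sum_I\mathcal N^{\rm N}_I+O(\log\gamma). \tag{9}
$$
Here $\mathcal N_I^{\rm D}$ and $\mathcal N_I^{\rm N}$ count the eigenvalues below $\tau$ on the rectangle over $I$, with Dirichlet or Neumann conditions on its three inner sides.

**Step 2: one rectangle.** Put $f=j^{1/2}u$, so that the squared norm becomes $\iint f^2\,ds\,dt$. We have
$$
j^{-1}u_s^2=j^{-2}\Big(f_s+\frac{t\kappa'}{2j}f\Big)^2,\qquad
j\,u_t^2=\Big(f_t+\frac{\kappa}{2j}f\Big)^2 .
$$
After one integration by parts in $t$, the form becomes
$$
\iint\Big[(1+O(\ell))f_s^2+f_t^2+O(1)f^2\Big]
-\int_I\Big(\gamma+\frac\kappa2\Big)f(s,0)^2+\int_IO(1)\,f(s,\ell)^2 .
$$
Bound it by a form with constant coefficients: from above in the Dirichlet case, and from below in the Neumann case. This replaces $\gamma+\kappa/2$ by $\beta=\gamma+\kappa_I/2$, where $\kappa_I=\min_I\kappa$ or $\max_I\kappa$, respectively.

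The variables now separate. The transverse operator is $-f''$ on $(0,\ell)$, with $f'(0)=-\beta f(0)$ and either $f(\ell)=0$ or $f'(\ell)=Kf(\ell)$, for a constant $K>0$. Once $K\ell\le1$, its form is nonnegative on $\{f(0)=0\}$. So it has at most one negative eigenvalue.

The function $e^{-\omega t}+Ae^{\omega t}$ is an eigenfunction, with eigenvalue $-\omega^2$, if
$$
\frac{\omega-\beta}{\omega+\beta}=A,\qquad\text{where } A=-e^{-2\omega\ell}\ \text{ or }\ A=\frac{\omega+K}{\omega-K}\,e^{-2\omega\ell},\ \text{ respectively}.
$$
For $|\omega-\beta|\le1$ we have $A=O(\gamma^{-2})$. The intermediate value theorem therefore gives a root $\omega=\beta+O(\gamma^{-1})$. So the negative eigenvalue is $-\gamma^2-\gamma\kappa_I+O(1)$.

Only this transverse mode contributes below $\tau$. The longitudinal eigenvalues are $(1+O(\ell))(\pi i/|I|)^2+O(1)$, with integers $i\ge1$ or $i\ge0$. Counting them gives
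$$
\mathcal N_I^{\rm D}\ge\frac{|I|}{\pi}\min_IW-C(1+|I|\log\gamma),\qquad
\mathcal N_I^{\rm N}\le\frac{|I|}{\pi}\max_IW+C(1+|I|\log\gamma).
$$
The end pieces contribute $O(\log\gamma)$ to $\int W$. Writing $\operatorname{osc}=\max-\min$, we obtain from (9)
$$
\Big|\mathcal N(\tau)-\frac1\pi\int_{\partial\Omega}W\,ds\Big|
\le C\Big(m+\log\gamma+\frac1m\sum_I\operatorname{osc}_IW\Big). \tag{10}
$$

**Step 3: the choice of $m$.** For $\tau=E\gamma^2$ we have $W=\gamma\sqrt{1+E}+O(1)$. Taking $m=1$ proves the first formula.

For $\tau=-\gamma^2+\lambda\gamma$ we have $W=\sqrt\gamma\sqrt{F_+}$, where $F=\kappa+\lambda$ is $C^2$ on each side. The function $\sqrt{F_+}$ need not be Lipschitz. However,
$$
\sum_I\operatorname{osc}_I\sqrt{F_+}\le C,\qquad\text{uniformly in }m\text{ and }\gamma. \tag{11}
$$
This is a known property of roots of smooth functions (see [T]), and it has a short direct proof.

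On each side, group the closed intervals $I$ into blocks. An interval containing a zero of $F'$ is a block by itself. Each maximal run of the other intervals is also a block. Since $F$ is monotone on a run, the oscillations add up there. It therefore suffices to sum over blocks.

If a side has only one block, the bound is trivial. Otherwise each block $X$ lies within distance $|X|$ of a zero of $F'$. Then $|F'|\le C|X|$ on $X$, and
$$
\operatorname{osc}_X\sqrt{F_+}\le\sqrt{\operatorname{osc}_XF}\le C|X| .
$$
Summing over the blocks proves (11).

The right side of (10) is now $O(m+\log\gamma+\sqrt\gamma/m)$. Taking $m=\lceil\gamma^{1/4}\rceil$ proves the second formula. ∎

## References

[A] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations*, Princeton University Press, 1982.

[BD] V. Bonnaillie-Noël, M. Dauge, Asymptotics for the low-lying eigenstates of the Schrödinger operator with magnetic field near corners, *Ann. Henri Poincaré* 7 (2006).

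[BKP] B. Benhellal, N. Körner, K. Pankrashkin, Eigenvalue asymptotics for strong $\delta$-interactions supported on curves with corners, arXiv:2512.14393.

[BP] V. Bruneau, N. Popoff, On the negative spectrum of the Robin Laplacian in corner domains, *Anal. PDE* 9 (2016); arXiv:1511.08155.

[CFKS] H. Cycon, R. Froese, W. Kirsch, B. Simon, *Schrödinger Operators*, Springer, 1987.

[Gr] P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.

[HKR] B. Helffer, A. Kachmar, N. Raymond, Tunneling for the Robin Laplacian in smooth planar domains, arXiv:1509.03986.

[HP] B. Helffer, K. Pankrashkin, Tunneling between corners for Robin Laplacians, arXiv:1404.4765.

[K] M. Khalile, Spectral asymptotics for Robin Laplacians on polygonal domains, *J. Math. Anal. Appl.* 461 (2018); arXiv:1710.09679.

[KOP] M. Khalile, T. Ourmières-Bonafos, K. Pankrashkin, Effective operators for Robin eigenvalues in domains with corners, *Ann. Inst. Fourier* 70 (2020), 2215–2301.

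[KP] M. Khalile, K. Pankrashkin, Eigenvalues of Robin Laplacians in infinite sectors, *Math. Nachr.* 291 (2018); arXiv:1607.06848.

[LP] M. Levitin, L. Parnovski, On the principal eigenvalue of a Robin problem with a large parameter, *Math. Nachr.* 281 (2008), 272–281.

[LSST] E. H. Lieb, I. M. Sigal, B. Simon, W. Thirring, Approximate neutrality of large-$Z$ ions, *Comm. Math. Phys.* 116 (1988), 635–644.

[P] K. Pankrashkin, Non-resonant angles in a Robin eigenvalue problem, arXiv:2610.13601.

[PV] K. Pankrashkin, M. Vogel, Asymptotics of Robin eigenvalues on sharp infinite cones, arXiv:2203.11093.

[T] S. Tarama, On the lemma of Colombini, Jannelli and Spagnolo, *Mem. Fac. Eng. Osaka City Univ.* 41 (2000).
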